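# Random Cut Bounds for Multi-Source Network Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of a multi-source network is unknown in general, and is usually estimated by graph theoretic outer bounds or by the linear programming (LP) bound. The functional dependence bound of Thakor, Grant and Chan is obtained from fixed cuts that determine all the sources. We replace the fixed cut by a random one, whose distribution may be rearranged between decoding steps. The resulting bound holds for correlated sources and implies both the functional dependence bound and the LP bound. For $k$ independent sources, no valid bound can improve on either of them by a factor larger than $k$. We show that the new bound improves on the functional dependence bound, and on every other edge-cut bound, by a factor arbitrarily close to $k$. It improves on the LP bound by a factor linear in $k$. The gain remains linear when all information inequalities in any fixed number of variables are added to the linear program.

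## I. Introduction

The capacity of a single multicast session is given by its minimum cuts [2]. For several sessions, the almost entropic functions give an outer bound [3], [4] that is not known to be computable. Relaxing them to polymatroids gives the LP bound, whose size is exponential in the number of edges.

Graphical bounds supply inequalities that can be read from the network. Thakor, Grant and Chan [1] introduced the functional dependence bound, and showed that its version for independent sources implies the cut-set, network sharing [5], progressive $d$-separating edge-set [6] and information dominance [7] bounds. It also implies the generalized network sharing bound [8]. For collocated sources, Salimi, Liu and Cui [9] obtained weighted inequalities by combining several cuts through submodularity. Their approach is the closest to ours. All these bounds follow from the LP bound.

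Less is known about how loose the bounds can be. Harvey and Kleinberg [10] showed that the gap of the information dominance cut condition is unbounded. Blasiak, Kleinberg and Lubetzky [11] used lexicographic products to obtain a gap of about $k^{0.139}$ for the cut bound in index coding with $k$ messages. The LP bound is itself not tight, because of non-Shannon inequalities [12], [13]. Here the published gaps known to us are small constants, such as $21/19$ for the Vámos network [14] and $56/55$ for an index coding problem [15].

This paper gives a bound based on random cuts and shows that its gain over all these bounds has the largest possible order in the number of sources.

### A. Organization and Main Results

Section II recalls the model and the known bounds. Section III defines the rearrangements, called exchanges, and proves the random cut bound (Theorem 1) and an explicit form of it (Corollary 1). Section IV shows that for every $k$ and $\varepsilon>0$, the following gains occur on networks with $k$ independent sources.

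| Earlier bound | Gain of the new bound | Statement |
|---|---|---|
| All edge-cut bounds, including those of [1] | $k-\varepsilon$ | Theorem 2 |
| LP bound | $1+(k-1)/44-\varepsilon$ | Theorem 3 |
| LP bound with all information inequalities in $q$ variables | $1+(k-1)2^{-q-6}-\varepsilon$ | Theorem 4 |

No gain can exceed $k$ (Lemma 3). On the networks used in these theorems, the new bound determines the capacity to within a factor arbitrarily close to $1$. The Appendix contains two linear representations needed for Theorem 4.

### B. Notation

We write $[k]=\{1,\dots,k\}$ and $[0]=\emptyset$. A set used as a subscript collects the objects it indexes. Juxtaposition means union, and we identify $x$ with $\{x\}$. Bold letters denote random sets. For numbers $\rho_i$ we put $\rho(W)=\sum_{i\in W}\rho_i$.

## II. Background

### A. Polymatroids

A *polymatroid* is a nondecreasing submodular function $h$ on the subsets of a finite set, with $h(\emptyset)=0$. We use $h(A|B)$ and $I_h(A;B|C)$ as for entropies. Let $\Gamma$ be the set of polymatroids, and let $\bar\Gamma^*\subseteq\Gamma$ be the closure of the set of entropy functions. The latter is a convex cone [3].

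Let $\Gamma^{(q)}$ consist of those $h\in\Gamma$ such that $J\mapsto h(\bigcup_{j\in J}A_j)$ is almost entropic for all sets $A_1,\dots,A_q$. These polymatroids satisfy every information inequality in $q$ variables, whether known or not, applied to arbitrary groups of elements.

A polymatroid is *linear* if $h(A)=\dim\sum_{x\in A}Q_x$ for subspaces $Q_x$ of a rational vector space. Reduction modulo a large prime shows that positive multiples of linear polymatroids are almost entropic.

### B. Network Coding

We use the model of [1]. A network is a directed acyclic graph with edge set $\mathcal E$. The sources $Y_1,\dots,Y_k$ have finite alphabets, are i.i.d. in time, and may be correlated with each other. Each is available at some nodes and demanded at others, its sinks. A capacity tuple $c\in\mathbb R_+^{\mathcal E}$ is *achievable* if some sequence of block codes has vanishing error probability and asymptotic rate at most $c_e$ on each edge $e$. The set of achievable tuples is $\mathcal R$.

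Let $U_e$ be the variable on edge $e$, and let $\mathcal X$ be the set of all source and edge variables. For a node $v$, let $\mathrm{In}(v)$ consist of the sources available at $v$ and the variables on its incoming edges.

### C. Network Coding Bounds

For a set $\Delta$ of polymatroids on $\mathcal X$, let $\mathcal R(\Delta)$ be the set of $c$ for which some $h\in\Delta$ satisfies

$$h(Y_W)=H(Y_W)\quad\text{for } W\subseteq[k],\tag{1}$$

$$h(U_e\mid \mathrm{In}(v))=0\quad\text{if $e$ leaves $v$},\tag{2}$$

$$h(Y_i\mid \mathrm{In}(v))=0\quad\text{if $v$ demands $Y_i$},\tag{3}$$

$$h(U_e)\le c_e\quad\text{for } e\in\mathcal E.\tag{4}$$

Then $\mathcal R\subseteq\mathcal R(\bar\Gamma^*)\subseteq\mathcal R(\Gamma)$ by [4, Theorem 1]. The last region is the LP bound.

The *blanket* $\mu(A)$ of $A\subseteq\mathcal X$ is the smallest superset of $A$ which, whenever it contains $\mathrm{In}(v)$, also contains the edge variables leaving $v$ and the sources demanded at $v$. It is found by a graph search. For a polymatroid, (2) and (3) together are equivalent to $h(\mu(A))=h(A)$ for all $A$.

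The functional dependence bound [1, Theorem 2] states that achievable tuples satisfy

$$\sum_{e\in A}c_e\ge H(Y_W\mid Y_{W^c})\tag{5}$$

whenever $U_AY_{W^c}$ is a minimal set with blanket $\mathcal X$. Its region is $\mathcal R_{FD}$. For independent sources, [1, Theorem 3] enlarges the blanket by a separation test and obtains a region $\mathcal R_{FD}^\perp\subseteq\mathcal R_{FD}$. Both proofs use only the polymatroid axioms, so both regions contain $\mathcal R(\Gamma)$.

## III. Main Results

### A. Exchanges

We work with formal real combinations of symbols $\langle A\rangle$, one for each subset $A$ of a finite set. Set functions extend linearly to these combinations. The law of a random set is $\langle\mathbf A\rangle=\sum_A\Pr(\mathbf A=A)\langle A\rangle$. Define the *bracket*

$$\langle A;B|C\rangle=\langle AC\rangle+\langle BC\rangle-\langle ABC\rangle-\langle C\rangle .$$

**Definition 1 (Exchange).** Take sets $P,M$ and a finite rooted tree in which every internal vertex $v$ has two children $v',v''$. Label each vertex by a set $Z_v$, so that the labels of the root $o$ and of the leaves are subsets of $M$. The corresponding *exchange* is

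$$\tau=\sum_{v\text{ internal}}\langle Z_{v'};Z_{v''}|Z_v\rangle+\sum_{v\text{ leaf}}\langle P;M|Z_v\rangle-\langle P;M|Z_o\rangle .$$

We write $\mathbf A\succeq\mathbf B$ if $\langle\mathbf A\rangle-\langle\mathbf B\rangle$ is a nonnegative combination of exchanges. Let $\Gamma_{\rm ex}$ be the set of polymatroids that are nonnegative on all exchanges.

The relation $\succeq$ is transitive. Taking $P=\emptyset$ and a tree with three vertices shows that every bracket is an exchange. So we may always move equal amounts of probability from $A$ and $B$ to $A\cup B$ and $A\cap B$. A general exchange permits one move in the opposite direction, in return for a tree of such moves.

The next lemma combines the trees that Dougherty, Freiling and Zeger used for rank inequalities [16] with the copy argument of [12], [17].

**Lemma 1.** $\bar\Gamma^*\subseteq\Gamma_{\rm ex}$.

*Proof.* By continuity, it suffices to consider the entropy function of a set $X$ of random variables. Adjoin a variable $P'$ such that $(P',M)$ is distributed as $(P,M)$ and $I(P';X|M)=0$. Put $d(Z)=I(P';X|Z)$ for $Z\subseteq X$. Then $d$ is nonincreasing, and $d(Z)=I(P;M|Z)$ for $Z\subseteq M$. For any $A,B,Z\subseteq X$,

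$$\begin{aligned}d(Z)&=I(P';A|Z)+d(AZ)\\&\le I(A;B|Z)+I(P';A|BZ)+d(AZ)\\&\le I(A;B|Z)+d(B)+d(A).\end{aligned}\tag{6}$$

Apply (6) at every internal vertex, with $A,B$ the labels of its children, and add. ∎

We also need a substitution property, in the spirit of the homomorphic constraints of [11].

**Lemma 2 (Substitution).** Let $\mathbf S\succeq\mathbf T$, and let $\phi(Z)=K\cup\bigcup_{x\in Z}K_x$, where $K$ and the $K_x$ are subsets of a finite set. Then $\phi(\mathbf S)\succeq\phi(\mathbf T)$. The same holds if $\phi$ is random and independent of $\mathbf S$ and $\mathbf T$.

*Proof.* The map $\phi$ preserves unions and inclusions, so it sends exchanges to exchanges. For random $\phi$, average over its values. ∎

In particular, replacing one member $\mathbf S$ by $\mathbf T$ in a union or Cartesian product of independent random sets is a step down in $\succeq$.

### B. A Bound for Correlated Sources

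**Definition 2.** A *move* is an exchange on $\mathcal X$, or a difference $\langle A\rangle-\langle B\rangle$ with $B\subseteq\mu(A)$. A random subset $\mathbf A$ of $\mathcal X$ *determines* $\mathbf B$ if $\langle\mathbf A\rangle-\langle\mathbf B\rangle$ is a nonnegative combination of moves.

This relation depends only on the graph and the placement of sources and demands. A given list of weighted moves can be checked in polynomial time.

**Theorem 1 (Random Cut Bound).** Let $\mathbf A$ be a random set of edges, and let $\mathbf W,\mathbf W'$ be random subsets of $[k]$. If $U_{\mathbf A}Y_{\mathbf W}$ determines $Y_{\mathbf W'}$, then every achievable $c$ satisfies

$$\sum_{e\in\mathcal E}\Pr(e\in\mathbf A)\,c_e\ \ge\ \sum_{W\subseteq[k]}\big(\Pr(\mathbf W'=W)-\Pr(\mathbf W=W)\big)H(Y_W).\tag{7}$$

The set $\mathcal R_{RC}$ of all $c\ge0$ satisfying every such inequality obeys

$$\mathcal R\subseteq\mathcal R_{RC}=\mathcal R(\Gamma_{\rm ex})\subseteq\mathcal R(\Gamma)\subseteq\mathcal R_{FD}.$$

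For independent sources, also $\mathcal R_{RC}\subseteq\mathcal R_{FD}^\perp$.

*Proof.* By Lemma 1 and Section II-C, it suffices to prove $\mathcal R_{RC}=\mathcal R(\Gamma_{\rm ex})$.

Suppose $h\in\Gamma_{\rm ex}$ satisfies (1)–(4). Then $h$ is nonnegative on every move, so

$$\mathbb E\,h(Y_{\mathbf W'})\le\mathbb E\,h(U_{\mathbf A}Y_{\mathbf W})\le\sum_e\Pr(e\in\mathbf A)c_e+\mathbb E\,h(Y_{\mathbf W}).$$

By (1), this is (7).

Conversely, let $c\ge 0$ lie outside $\mathcal R(\Gamma_{\rm ex})$. The polymatroids satisfying (1)–(4) form a compact set, described by (1), (4) and nonnegativity on brackets and blanket moves. By compactness, there are finitely many moves $\sigma$ such that (1), (4) and the conditions $h(\sigma)\ge0$ have no common real solution. Farkas' lemma gives $w_e,\alpha_W,\beta_W\ge0$ such that

$$\sum_e w_e\langle U_e\rangle+\sum_W\alpha_W\langle Y_W\rangle-\sum_W\beta_W\langle Y_W\rangle$$

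is a nonnegative combination of moves, while

$$\sum_e w_ec_e+\sum_W\alpha_WH(Y_W)<\sum_W\beta_WH(Y_W).$$

The coefficients of any move sum to zero, so $\sum w_e+\sum\alpha_W=\sum\beta_W>0$. Dividing by this number gives two random sets whose inequality (7) is violated by $c$. ∎

Inequality (5) is the case of deterministic sets and a single blanket move. The following form of the theorem is the one we apply. Its proof conditions on the sources in turn, as in converses for multilevel diversity coding [18].

**Corollary 1 (Successive cuts).** Let $\mathbf A_1\succeq\dots\succeq\mathbf A_m$ be random edge sets, and let $W_0\subseteq\dots\subseteq W_m\subseteq[k]$. Let $p_i$ be the probability that $Y_{W_i}\subseteq\mu(U_{\mathbf A_i}Y_{W_{i-1}})$. Every $c\in\mathcal R_{RC}$ satisfies

$$\sum_{e\in\mathcal E}\Pr(e\in\mathbf A_1)\,c_e\ \ge\ \sum_{i=1}^m p_i\,H(Y_{W_i}\mid Y_{W_{i-1}}).\tag{8}$$

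*Proof.* Take $h\in\Gamma_{\rm ex}$ satisfying (1)–(4). Put $\Phi_i=\mathbb E\,h(U_{\mathbf A_i}|Y_{W_{i-1}})$ for $i\le m$, and $\Phi_{m+1}=0$. Then

$$\Phi_i=\mathbb E\,I_h(U_{\mathbf A_i};Y_{W_i}|Y_{W_{i-1}})+\mathbb E\,h(U_{\mathbf A_i}|Y_{W_i}).$$

The first term is at least $p_iH(Y_{W_i}|Y_{W_{i-1}})$. The second is at least $\Phi_{i+1}$, by Lemma 2 with $\phi(Z)=U_ZY_{W_i}$. Sum over $i$, and bound $\Phi_1$ by (4). ∎

**Example 1.** Four edges $1,2,3,4$ each have access to two sources. Four sinks demand $Y_1$ and receive the pairs $13,14,23,24$. Two sinks demand $Y_2$ and receive $12$ and $34$. All other links have large capacity.

Let $\mathbf A_1$ be uniform on the first four pairs. Let $\mathbf A_2$ include each of the blocks $12$ and $34$ independently with probability $1/2$. Applying $\frac12\langle1;2|\emptyset\rangle$ and $\frac12\langle3;4|\emptyset\rangle$ through Lemma 2 gives $\mathbf A_1\succeq\mathbf A_2$. Hence

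$$\tfrac12(c_1+c_2+c_3+c_4)\ge H(Y_1)+\tfrac34H(Y_2|Y_1).$$

With unit capacities and independent sources of equal entropy $\rho$, this gives $\rho\le8/7$. The bounds of [1] give only $\rho\le3/2$.

**Remark 1.** Although there are infinitely many trees, membership in $\mathcal R_{RC}$ is a linear program of size $2^{O(|\mathcal X|)}$. For fixed $P,M$, a polymatroid $h$ satisfies all the tree inequalities exactly when some function $d$ obeys $d(Z)=I_h(P;M|Z)$ for $Z\subseteq M$ and $d(Z)\le I_h(A;B|Z)+d(A)+d(B)$ for all $A,B,Z$. Sufficiency follows as in Lemma 1. For necessity, let $d(Z)$ be the infimum of $h$ on the two sums in Definition 1, over trees with root label $Z$ and leaf labels contained in $M$.

**Remark 2.** Like (5), Theorem 1 uses only the joint entropies of the sources. We do not claim that it contains the bounds of [4], [19], which use further properties of their distribution.

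### C. Independent Sources and Product Networks

From now on the sources are independent, with $H(Y_i)=\rho_i$.

**Definition 3 (Gain).** The random cut bound *gains a factor $\gamma$* over an outer bound $\mathcal R'$ if there is $c\in\mathcal R'$ such that $\lambda c\notin\mathcal R_{RC}$ for all $\lambda<\gamma$.

**Lemma 3.** Suppose that under $c$, the maximum flow from each source $i$ to each of its sinks is at least $\rho_i$. Then $kc\in\mathcal R$.

*Proof.* By source coding and the multicast theorem [2], each source alone can be delivered with capacities $c$. Use the $k$ codes side by side. ∎

Thus no valid bound gains more than $k$ over a bound that includes the max-flow conditions. The following networks will approach this limit.

**Definition 4.** Let $s\ge1$ and $0<\eta<1$. An *$(s,\eta)$-pair* on a finite set $D$ consists of random subsets $\mathbf S\succeq\mathbf T$ and families $\mathcal S,\mathcal T$ of subsets, such that:

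- $\mathbb E|\mathbf S|=s$;
- $\Pr(\mathbf S\in\mathcal S)\ge1-\eta$ and $\Pr(\mathbf T\in\mathcal T)\ge1-\eta$;
- every member of $\mathcal S\cup\mathcal T$ has at least $(1-\eta)s$ elements.

For $i\in[k]$, an *$i$-box* is a set

$$B=T_1\times\dots\times T_{i-1}\times S_i\times\dots\times S_k\subseteq D^k,\qquad T_j\in\mathcal T,\ S_j\in\mathcal S.\tag{9}$$

**Definition 5 (Product network).** Source $Y_i$ is available at a node $v_i$. For each $x\in D^k$ there is a *middle edge* $e_x$ with its own tail and head, and each $v_i$ has an edge to this tail. For each $i$ and each $i$-box $B$ there is a sink demanding $Y_i$. It has incoming edges from the heads of the $e_x$ with $x\in B$, and from $v_1,\dots,v_{i-1}$. The tuple $c^\circ$ gives capacity $1$ to the middle edges and $ks^k$ to all others.

**Lemma 4.** In a product network, $\lambda c^\circ\in\mathcal R_{RC}$ implies

$$\lambda\ge(1-\eta)^k\,\rho([k])/s^k .$$

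Conversely, $\lambda c^\circ$ is achievable if $\lambda\ge(1-\eta)^{-k}\rho([k])/s^k$.

*Proof.* Let $\mathbf B_i$ be the product of $i-1$ copies of $\mathbf T$ followed by $k-i+1$ copies of $\mathbf S$, all independent. Regard it as a set of middle edges. By Lemma 2, $\mathbf B_1\succeq\dots\succeq\mathbf B_k$. We have $\mathbb E|\mathbf B_1|=s^k$, and $\mathbf B_i$ is an $i$-box with probability at least $(1-\eta)^k$. Now apply (8) with $W_i=[i]$.

For the converse, each source has a flow of at least $(1-\eta)^ks^k$ to each of its sinks under $c^\circ$. Give source $i$ the fraction $\rho_i/\rho([k])$ of every edge and apply [2]. ∎

## IV. Comparison

By Lemma 4, time sharing is almost optimal in a product network, and the random cut bound certifies this. We now show that the earlier bounds admit much larger rates.

### A. Edge-Cut Bounds

Following [8], an *edge-cut bound* for a network is an inequality $\rho(W)\le\sum_{e\in A}c_e$ that is valid for all independent sources and all tuples $c$ achievable for them. Let $\mathcal R_{EC}$ be the region defined by all edge-cut bounds. For independent sources, the bounds of [1] and the earlier bounds compared there have this form. In particular, $\mathcal R_{EC}\subseteq\mathcal R_{FD}^\perp$.

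**Theorem 2.** For every $k$ and $\varepsilon>0$, there is a network with $k$ independent sources on which the random cut bound gains a factor $k-\varepsilon$ over $\mathcal R_{EC}$, and hence over $\mathcal R_{FD}^\perp$ and $\mathcal R_{FD}$.

*Proof.* Fix $\eta\in(0,1)$ and an integer $m\ge k/\eta$. Let $D$ consist of $n$ rows of $m$ elements. Let $\mathbf S$ contain one uniformly chosen element of each row. Let $\mathbf T$ contain each entire row with probability $1/m$, and none of that row otherwise. Choices in different rows are independent. For a single row $[m]$,

$$\sum_{j=1}^m\langle j\rangle-\langle[m]\rangle-(m-1)\langle\emptyset\rangle=\sum_{j=2}^m\langle[j-1];j|\emptyset\rangle .$$

Dividing by $m$ and applying Lemma 2 to one row at a time gives $\mathbf S\succeq\mathbf T$.

Let $\mathcal S$ be the support of $\mathbf S$, and let $\mathcal T$ consist of the unions of rows with at least $(1-\eta)n$ elements. For large $n$, the law of large numbers makes this an $(n,\eta)$-pair. In its product network, put $\rho_i=(1-\eta)^{k+1}n^k$ for all $i$.

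We show that $c^\circ$ satisfies every edge-cut bound $(W,A)$. For each $i\in W$, the set $A$ separates $v_i$ from at least one of its sinks. Otherwise a single nonconstant source $Y_i$ could be delivered with zero capacity on $A$, contradicting the validity of the bound.

If $A$ contains an edge other than a middle edge, its capacity is at least $kn^k\ge\rho(W)$. If not, $A$ contains an $i$-box $B_i$ for each $i\in W$. For $i<j$, the $i$th factors of $B_i$ and $B_j$ are sets $S\in\mathcal S$ and $T\in\mathcal T$, and $|S\cap T|=|T|/m$. Hence $|B_i\cap B_j|\le|B_j|/m$, and

$$|A|\ge\sum_{j\in W}(1-k/m)|B_j|\ge|W|(1-\eta)^{k+1}n^k=\rho(W).$$

So $c^\circ\in\mathcal R_{EC}$. By Lemma 4 the gain is at least $k(1-\eta)^{2k+1}$, which tends to $k$ as $\eta\to0$. ∎

### B. Linear Programming Bound

The proof of Theorem 2 uses only brackets. To pass the LP bound we need general exchanges, together with a feasible polymatroid that violates one at every step from $\mathbf B_i$ to $\mathbf B_{i+1}$. The next lemma builds such a polymatroid from a single violation. Formulas (12) and (14) are polymatroid forms of two classical constructions, matroid induction [20] and the factorization of quotients [21].

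**Lemma 5 (Amplification).** Let $\mathbf S_0\succeq\mathbf T_0$ be random subsets of $D_0$ with $\mathbb E|\mathbf S_0|=\mathbb E|\mathbf T_0|=s_0>0$. Let $f_0$ be a polymatroid on $D_0$ with $f_0(x)\le1$ for all $x$, and suppose

$$\mathbb Ef_0(\mathbf T_0)-\mathbb Ef_0(\mathbf S_0)=\delta s_0>0 .$$

Then for every $k$ and $\varepsilon>0$, on some product network the random cut bound gains a factor $1+(k-1)\delta-\varepsilon$ over $\mathcal R(\Gamma)$.

*Proof.* Fix a rational $\eta$ with $0<\eta<\delta/k$. Note that $\delta\le1$.

*Step 1: Concentration.* Let $D$ consist of $n$ disjoint copies of $D_0$. Let $\mathbf S$ and $\mathbf T$ be unions of independent copies of $\mathbf S_0$ and $\mathbf T_0$ respectively, one in each copy of $D_0$. Lemma 2 gives $\mathbf S\succeq\mathbf T$. Let $F$ be the direct sum of the $n$ copies of $f_0$, and put

$$s=ns_0,\qquad y=s-\mathbb EF(\mathbf T)\ge0 .$$

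Define the polymatroid $f$ by $f(\emptyset)=0$ and $f(Z)=F(Z)+y$ for $Z\ne\emptyset$.

The means of $F(\mathbf S)+y$ and $F(\mathbf T)+y$ are $(1-\delta)s$ and $s$. So for large $n$, the law of large numbers gives an $(s,\eta)$-pair in which

$$f(S)\le(1-\delta+\eta)s\qquad(S\in\mathcal S),\tag{10}$$

and $F(T)+y\ge(1-\eta)s$ for $T\in\mathcal T$. It follows that

$$f(Z)+|T\setminus Z|\ge(1-\eta)s\qquad(T\in\mathcal T,\ Z\subseteq D).\tag{11}$$

For $Z=\emptyset$ this is the size condition on $T$. Otherwise it follows from $F(Z)+|T\setminus Z|\ge F(T)$.

In the product network of this pair, take

$$\rho_k=(1-\eta)^ks^k,\qquad\rho_i=(\delta-k\eta)\rho_k\quad(i<k).$$

We will show that $c^\circ\in\mathcal R(\Gamma)$. Lemma 4 then gives the gain $(1-\eta)^{2k}\big(1+(k-1)(\delta-k\eta)\big)$, which suffices for small $\eta$.

*Step 2: A chain of polymatroids.* For $0\le j<k$, call a word $u\in D^{k-j}$ a vertex of level $j$. For $A\subseteq D^k$, let $r_u(A)$ be the indicator of $u\in A$ at level $0$. At level $j\ge1$ put

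$$r_u(A)=\min_{Z\subseteq D}\Big\{s^{j-1}f(Z)+\sum_{x\in D\setminus Z}r_{(x,u)}(A)\Big\}.\tag{12}$$

By induction, each $r_u$ is a polymatroid. Only submodularity needs comment. If $Z,Z'$ are minimizers for $A,A'$, use $Z\cup Z'$ for $A\cup A'$ and $Z\cap Z'$ for $A\cap A'$. The terms in $f$, and those with $x\notin Z\cup Z'$, are handled by submodularity. The terms with $x$ in exactly one of $Z,Z'$ are handled by monotonicity.

Let $g_j$ be the sum of the $r_u$ of level $j$, and let $g_k=0$. In particular $g_0(A)=|A|$. For $1\le j<k$,

$$g_{j-1}(A)-g_j(A)=\sum_{u\text{ of level }j}\ \max_{Z\subseteq D}\Big\{\sum_{x\in Z}r_{(x,u)}(A)-s^{j-1}f(Z)\Big\}.\tag{13}$$

So $g_{j-1}-g_j$ is nonnegative and nondecreasing in $A$. This also holds for $j=k$.

*Step 3: Every $i$-box $B$ satisfies $g_{i-1}(B)-g_i(B)\ge\rho_i$.* Write $B$ as in (9). For $j<i$ and $u$ in the product of the last $k-j$ factors of $B$, we claim

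$$r_u(B)\ge(1-\eta)^js^j .$$

This is clear for $j=0$. For $j\ge1$, induction shows that the expression minimized in (12) is at least $(1-\eta)^{j-1}s^{j-1}\big(f(Z)+|T_j\setminus Z|\big)$, and (11) completes the claim.

For $i=k$, summing over $u\in S_k$ gives $g_{k-1}(B)\ge\rho_k$. For $i<k$, use (13) with $j=i$, and choose $Z=S_i$ for each $u\in S_{i+1}\times\dots\times S_k$. By the claim and (10), each such $u$ contributes at least

$$(1-\eta)^is^i-(1-\delta+\eta)s^i\ge(\delta-k\eta)s^i .$$

There are at least $(1-\eta)^{k-i}s^{k-i}$ of these vertices, and the other contributions are nonnegative. The total is at least $\rho_i$.

*Step 4: Adjoining the sources.* For $A\subseteq D^k$ and $W\subseteq[k]$, give the set $U_AY_W$ the value

$$h(A,W)=\min_{0\le j\le k}\big\{g_j(A)+\rho([j]\cup W)\big\}.\tag{14}$$

This function is nondecreasing and vanishes on the empty set. For submodularity, let $j$ and $j'$ be minimizers for $(A,W)$ and $(A',W')$, where we may assume $j\ge j'$. Use $j$ for the union and $j'$ for the intersection. The terms in $\rho$ satisfy the required inequality because $\rho$ is additive and nonnegative. For the other terms,

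$$g_j(A\cup A')-g_j(A)\le g_j(A')-g_j(A\cap A')\le g_{j'}(A')-g_{j'}(A\cap A'),$$

since $g_{j'}-g_j$ is nondecreasing. So $h$ is a polymatroid. Extend it to $\mathcal X$ by treating each remaining edge as a duplicate of the source or middle edge that feeds it.

We have $h(\emptyset,W)=\rho(W)$, which is (1). Since $g_k=0$, we have $h(A,[k])=\rho([k])$, which gives (2). A middle edge has value at most $1$ and a source has value at most $s^k$, which gives (4).

Finally, let $B$ be an $i$-box. Since $g_j(B)$ is nonincreasing in $j$,

$$h(B,[t])=\min_{j\ge t}\{g_j(B)+\rho([j])\}.$$

By Step 3, the term $j=i-1$ is at least the term $j=i$. Hence $h(B,[i-1])=h(B,[i])$, which is (3). ∎

**Theorem 3.** For every $k$ and $\varepsilon>0$, there is a network with $k$ independent sources on which the random cut bound gains a factor $1+(k-1)/44-\varepsilon$ over $\mathcal R(\Gamma)$.

*Proof.* Let $D_0=\{1,2,3,4\}$, $P=\{1\}$ and $M=\{3,4\}$. Take the tree whose root is labelled $\emptyset$ and has children $1,2$, each with children $3,4$. Its exchange is the Zhang–Yeung inequality [12]. It expands to $\tau^+-\tau^-$, where

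$$\begin{aligned}\tau^+&=3\langle13\rangle+3\langle14\rangle+3\langle34\rangle+\langle23\rangle+\langle24\rangle,\\ \tau^-&=\langle1\rangle+2\langle3\rangle+2\langle4\rangle+\langle12\rangle+4\langle134\rangle+\langle234\rangle .\end{aligned}$$

Let $\mathbf S_0,\mathbf T_0$ have laws $\tau^+/11$ and $\tau^-/11$. Both have mean size $2$.

Let $f_0$ be the scaled Vámos polymatroid. It equals $1$ on singletons, $3/2$ on pairs other than $12$, and $2$ on all other nonempty sets. Then $f_0(\tau^+)=33/2$ and $f_0(\tau^-)=17$, so Lemma 5 applies with $\delta=1/44$. ∎

The same gain holds over every bound implied by the LP bound, including the weighted cut bounds of [9].

### C. Bounds from Non-Shannon Inequalities

The LP bound can be tightened by adding non-Shannon inequalities. Any finite list of them, applied to arbitrary groups of network variables, gives a region containing $\mathcal R(\Gamma^{(q)})$ for some $q$. We now use deeper trees to pass this region. The polymatroid below is modelled on Kinser's [22], and the use of many linear relaxations follows [23].

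Fix $N\ge6$ and let $D_0=\{\ell,p,b,a_0,\dots,a_N\}$. Define $\kappa$ by $\kappa(\emptyset)=0$ and the following table, where $1\le i\le N$.

| Value | Sets |
|---|---|
| 2 | $\ell$ |
| 3 | $p,\ a_0$ |
| 4 | $a_i,\ b,\ \ell p,\ \ell a_0$ |
| 5 | $pa_0,\ \ell a_i,\ a_{i-1}a_i,\ a_0b,\ a_Nb$ |
| 6 | all other nonempty sets |

For $2\le t\le N$, let $\kappa_t$ agree with $\kappa$ except that $\kappa_t(a_{t-1}a_t)=6$. The next two lemmas are proved in the Appendix.

**Lemma 6.** Each $\kappa_t$ is a linear polymatroid.

**Lemma 7.** Suppose that $s$, $y$ and the $\rho_i$ in the proof of Lemma 5 are rational. In (12), replace each copy of $f_0$ by a positive rational multiple of a linear polymatroid, which may depend on the vertex $u$ and on the copy. Keep $s$, $y$ and the $\rho_i$ unchanged. Then the resulting function (14) is almost entropic.

Each polymatroid axiom involves at most four sets, and on any four sets $\kappa$ agrees with some $\kappa_t$. By Lemma 6, $\kappa$ is therefore a polymatroid.

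**Theorem 4.** For every $q\ge4$, $k$ and $\varepsilon>0$, there is a network with $k$ independent sources on which the random cut bound gains a factor $1+(k-1)2^{-q-6}-\varepsilon$ over $\mathcal R(\Gamma^{(q)})$.

*Proof.* Put $N=2^q+2$, $P=\{p\}$ and $M=\{\ell,a_0\}$. Take the tree in which the root $\emptyset$ has children $b,\ell$, the vertex $b$ has children $a_0,a_N$, and each $a_i$ with $i\ge1$ has children $\ell,a_{i-1}$. Its exchange is

$$\begin{aligned}\tau={}&\langle b;\ell|\emptyset\rangle+\langle a_0;a_N|b\rangle+\sum_{i=1}^N\langle\ell;a_{i-1}|a_i\rangle\\&+(N+1)\langle p;a_0|\ell\rangle+2\langle p;\ell|a_0\rangle-\langle p;\ell a_0|\emptyset\rangle .\end{aligned}$$

By the table, $\kappa$ equals $1$ on the last bracket and vanishes on the others. So $\kappa(\tau)=-1$.

Normalize the positive and negative parts of $\tau$ to obtain $\mathbf S_0\succeq\mathbf T_0$. The arguments of each bracket are disjoint, so the two mean sizes agree. The positive terms of $\tau$ have total size at most $8N+21$. Thus Lemma 5 applies to $f_0=\kappa/4$, with rational parameters and

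$$\delta\ge\frac1{4(8N+21)}\ge2^{-q-6}.$$

It remains to show that the polymatroid $h$ in (14) belongs to $\Gamma^{(q)}$.

Fix $q$ subsets of $\mathcal X$. Their unions correspond to at most $2^q$ pairs $(A,W)$. For each of these sets $A$ and each vertex $u$ of positive level, fix a minimizer $Z$ in (12).

Consider one vertex $u$ and one of the $n$ copies of $D_0$. The chosen minimizers have at most $2^q$ different intersections with this copy. Since $N-1>2^q$, some pair $a_{t-1}a_t$ with $2\le t\le N$ is not among them. Replace $\kappa/4$ by $\kappa_t/4$ in this copy at this vertex, and do likewise for all vertices and copies.

The replacements never lower a value, and they change no value at a chosen minimizer. By induction on the level, $r_u(A)$ is unchanged for every chosen $A$. So $h$ agrees with the modified function on all unions of the $q$ subsets. The modified function is almost entropic by Lemmas 6 and 7. Hence $h\in\Gamma^{(q)}$. ∎

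## V. Conclusion

Random cuts give an outer bound that implies the functional dependence bound on every network, for correlated and for independent sources. By Lemma 3 and Theorem 2, the supremum of the ratio between the functional dependence bound and capacity, over networks with $k$ independent sources, is exactly $k$. For the LP bound this supremum is $\Theta(k)$, and no finite list of additional information inequalities changes its order. The random cut bound closes these gaps, to arbitrary precision, on the networks constructed here.

Those networks have multicast demands and size at least exponential in $k$. They do not determine the worst gap for $k$ unicast sessions, or as a function of network size. We also do not know whether the constant $1/44$ in Theorem 3 can be raised to $1$.

## Appendix: Linear Representations

*Proof of Lemma 6.* We give subspaces $x^*\subseteq\mathbb Q^6$ with $\kappa_t(Z)=6-\dim\bigcap_{x\in Z}x^*$. Their annihilators then represent $\kappa_t$.

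Let $\Pi,\Pi'$ be distinct hyperplanes, and put $\ell^*=\Pi\cap\Pi'$. Choose generic vectors

$$z_1,z_2,z_3,w,w',u_0,\dots,u_{t-1}\in\Pi,\qquad u'_{t-1},\dots,u'_N\in\Pi' .$$

Any five of them are independent, and none lies in $\ell^*$. Put

$$p^*=\mathrm{span}(z_1,z_2,z_3),\qquad a_0^*=\mathrm{span}(w,w',u_0),\qquad b^*=\mathrm{span}(w,u'_N).$$

Put $a_i^*=\mathrm{span}(u_{i-1},u_i)$ for $1\le i<t$, and $a_i^*=\mathrm{span}(u'_{i-1},u'_i)$ for $i\ge t$. The values on singletons are correct.

Inside $\Pi$, the spaces $p^*$ and $a_0^*$ each meet $\ell^*$ in dimension $2$. By genericity, they meet each other in a line not contained in $\ell^*$. Each $a_i^*$ with $i\ge1$ lies in $\Pi$ or $\Pi'$, so it meets $\ell^*$ in a line. The vectors $w,u'_N$ are independent modulo $\ell^*$, so $b^*\cap\ell^*=0$.

Every remaining pair involves at most five chosen vectors, so its intersection is spanned by the vectors it shares. The pairs sharing a vector are $a_0b$, $a_Nb$ and $a_{i-1}a_i$ with $i\ne t$. A shared vector lies in no third subspace. Together with $\ell^*\cap p^*\cap a_0^*=0$, this shows that all triple intersections are zero. ∎

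*Proof of Lemma 7.* We use Rado's theorem in the following form [20, Chapter 11]. Given subspaces $Q_1,\dots,Q_m$, the largest rank of vectors $z_1\in Q_1,\dots,z_m\in Q_m$ is

$$\min_{J\subseteq[m]}\Big\{\dim\sum_{j\in J}Q_j+m-|J|\Big\}.\tag{15}$$

In a vector space of rational linear maps, a given rank is maximal on a nonempty Zariski open set. A generic map therefore attains finitely many such maxima at once.

Write $f^u$ for the modified function $f$ at the vertex $u$. Sums of linear polymatroids are linear. So there is a positive integer $L$ such that every $L\rho_i$ is an integer and, for every $u$ of level $j\ge1$, the function $Ls^{j-1}f^u$ is represented by subspaces $Q_{u,x}$, $x\in D$, of a space $V_u$.

At level $0$ put $V_u=\mathbb Q^L$. At each higher vertex choose a generic map $\bigoplus_xV_{(x,u)}\to V_u$ that sends $V_{(x,u)}$ into $Q_{u,x}$. Let $V=\bigoplus_{a\in D^k}V_a$ and $V_A=\bigoplus_{a\in A}V_a$.

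We claim that the image of $V_A$ in $V_u$ has dimension $Lr_u(A)$. This holds at level $0$. For the induction step, choose a basis of the image in each $V_{(x,u)}$. These basis vectors may be mapped freely into $Q_{u,x}$, so (15) gives $L$ times (12).

For $j<k$, let $K_j$ be the kernel of the composite map from $V$ to the direct sum of the spaces of level $j$. Put $K_k=V$. Then $0=K_0\subseteq\dots\subseteq K_k$, and

$$Lg_j(A)=\dim V_A-\dim(V_A\cap K_j).$$

Let $G=\bigoplus_{i\in[k]}G_i$ with $\dim G_i=L\rho_i$, and write $G_W=\bigoplus_{i\in W}G_i$. Choose a generic map $\psi:V\to G$ subject to $\psi(K_j)\subseteq G_{[j]}$ for all $j$.

Fix $A$ and $W$. There is a basis of $V$ containing bases of $V_A$ and of every $K_j$. A basis vector in $K_j\setminus K_{j-1}$ may be mapped freely into $G_{[j]}$. Apply (15) in $G/G_W$ to the basis vectors of $V_A$. The target spaces are nested, so the minimum is attained by taking all those vectors that lie in some $K_j$. This gives

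$$\dim\big(\psi(V_A)+G_W\big)=L\min_{0\le j\le k}\{g_j(A)+\rho([j]\cup W)\}.$$

Thus $L$ times the function (14) is linear, and the function is almost entropic. ∎
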